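\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{{\bf R}}
\newcommand{\Rd}{{\bf R}^d}
\newcommand{\K}{{\bf K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}

\title{A short proof of strong existence and uniqueness for SDEs with time dependent Kato class coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
Let $W$ be a Brownian motion in $\Rd$ and $b$ a Borel vector field. Yang and Zhang proved that the equation $dX_t=b(t,X_t)\,dt+dW_t$ has a unique strong solution when $|b|^2$ lies in the time dependent Kato class $\K_{d,\alpha}$ for some $\alpha\in(0,2)$. We give a short proof which uses neither Zvonkin's transformation nor parabolic regularity theory. Its core is one entropy computation for the joint density of two smooth equations driven by the same noise. After a further localization, the same proof shows that for any Borel drift the solutions with $\int_0^T|b(t,X_t)|^2dt<\infty$ are strong and pathwise unique.

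\tableofcontents

\section{Introduction}

We study the stochastic differential equation (SDE)
\begin{equation}\label{sde}
X_t=x+W_t+\int_0^t b(r,X_r)\dd r,\qquad t\ge0,
\end{equation}
where $b:(0,\infty)\times\Rd\to\Rd$ is Borel and $W$ is a $d$-dimensional Brownian motion on a filtered probability space. A \emph{solution} is a continuous adapted process for which, almost surely, the integral converges absolutely and (\ref{sde}) holds. It is \emph{strong} if it is adapted to the augmented filtration of $W$.

\medskip

Strong solutions for irregular drifts go back to Zvonkin \cite{Zv} and Veretennikov \cite{Ve}. Krylov and R\"ockner \cite{KR} treated subcritical $L_p$-$L_q$ drifts. Yang and Zhang \cite{YZ} extended this to drifts with $|b|^2\in\K_{d,\alpha}$, $\alpha<2$. Their proof goes through Zvonkin's transformation. It needs a Morrey type description of the Kato class, a Morrey estimate for the second derivatives of solutions of the Kolmogorov equation, and a matching estimate for maximal functions. It also quotes weak uniqueness, Gaussian heat kernel bounds, the stochastic Gronwall inequality and the Yamada--Watanabe theorem. Critical drifts have since been treated by R\"ockner and Zhao \cite{RZ}, Krylov \cite{Kr}, Kinzebulatov and Madou \cite{KM}, and Luo and Zhao \cite{LZ}, under Lebesgue, Morrey or form-boundedness conditions. These works rely on parabolic estimates, combined in \cite{RZ,KM,LZ} with Malliavin calculus and compactness on Wiener space.

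\medskip

Weak solutions are much easier to obtain. If $|b|^2$ is in the Kato class, Khasminskii's lemma and Girsanov's theorem produce one in a few lines. This suggests a question:

\medskip
Does the integrability which gives the weak solution already force it to be strong?
\medskip

We show that it does, and so obtain a short proof of the theorem of \cite{YZ}. Take two equations with smooth, nearby drifts and the same noise, started independently at a distance of order $\e$. Their joint density diffuses only along the diagonal. Its entropy can change by at most $O(\log\frac1\e)$, and this bounds its Fisher information along the diagonal. A translation along the diagonal moves the increment of the drift onto the density. The expected logarithm of the distance therefore grows by at most the \emph{square root} of the Fisher information, that is, by $O(\sqrt{\log\frac1\e})$. Separating to a distance $\sqrt\e$ would require growth of order $\log\frac1\e$. Only $L^2$ norms of the drifts along the paths enter these bounds. The argument uses that the noise is additive, as it is in the theorem of \cite{YZ}.

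Several ingredients are borrowed. The logarithmic distance is that of Crippa and De Lellis \cite{CD}. For a single diffusion, the control of Fisher information by entropy and drift energy is due to F\"ollmer \cite{Fo}. The closest relatives of our main estimate are the formulas which express Lyapunov exponents through relative entropy (Baxendale \cite{Ba}) or through the Fisher information of the projective process (Bedrossian, Blumenthal and Punshon-Smith \cite{BBP}). Luo and Zhao \cite{LZ} use such a formula in the opposite direction, to build an equation with no strong solution. Proposition \ref{energy} is a version of the perturbation argument for weak uniqueness in \cite{BC,Jin}. We have not found the two-point estimate of Section 4, or its use for strong solutions, in the literature.

\medskip

Section 2 contains the statements. In Section 3 we draw two consequences from the Kato condition. Section 4 proves the two-point estimate, and Section 5 deduces the main theorem. Section 6 proves an extension and is not needed for the main theorem. Beyond It\^o's formula and equations with smooth coefficients, the main proof quotes only Girsanov's theorem with Novikov's criterion, and Khasminskii's lemma.

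\section{Statement of the main result}

We first recall the class used in \cite{YZ}.

\begin{dfn}\label{kato}
Let $0<\alpha\le2$. A Borel function $f$ on $(0,\infty)\times\Rd$, extended by zero to negative times, belongs to $\K_{d,\alpha}$ if, for every $\lambda>0$ and both choices of sign,
\[
\lim_{\tau\to0}\ \sup_{t\ge0,\,y\in\Rd}\int_0^\tau\!\!\int_{\Rd}r^{-\frac{d+2-\alpha}{2}}e^{-\frac{\lambda|y-z|^2}{2r}}|f(t\pm r,z)|\dd z\dd r=0 .
\]
\end{dfn}

The main result is the theorem of Yang and Zhang.

\begin{thm}\label{main}
Suppose that for every $T>0$ there is $\alpha\in(0,2)$ with $|b|^2\one_{(0,T)}\in\K_{d,\alpha}$. Then for every $x\in\Rd$, SDE (\ref{sde}) has a strong solution, and any two solutions driven by the same Brownian motion are indistinguishable.
\end{thm}

The method also gives the following.

\begin{thm}\label{ext}
Let $b$ be any Borel vector field, $x\in\Rd$ and $T>0$. Every solution of (\ref{sde}) on $[0,T]$ with $\int_0^T|b(t,X_t)|^2\dd t<\infty$ a.s. is strong. Two such solutions driven by the same Brownian motion are indistinguishable.
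\end{thm}

\begin{remark}
The exponent $2$ in Theorem \ref{ext} cannot be lowered when $d\ge2$. The example in \cite[Theorem 1.2 and Section 1.2 of the introduction]{LZ} has a drift with $|b(t,y)|\le Ct^{-1/2}$, a weak solution, and no strong solution.
\end{remark}

\section{Time dependent Kato class drifts}

Fix $x\in\Rd$ and $T>0$. We work on $[0,T]$ and replace $b$ by $b\one_{(0,T)}$. Let $B$ be a standard Brownian motion, $Q$ the law of $x+B$ on $C([0,T];\Rd)$, and $\omega$ the canonical path. For a Borel vector field $f$, put
\[
A_f(\omega):=\int_0^T|f(t,\omega_t)|^2\dd t,\qquad
w^f_t(\omega):=\omega_t-x-\int_0^tf(r,\omega_r)\dd r ,
\]
with $w^f:=0$ if $\int_0^T|f(r,\omega_r)|\dd r=\infty$. Every solution $X$ of (\ref{sde}) satisfies $W=w^b(X)$.

We begin with two standard consequences of Girsanov's theorem.

\begin{lem}\label{girs}
$(\mathrm{i})$ Suppose that $E_Qe^{6A_f}\le L<\infty$. Then $\cE_f:=\exp(\int_0^Tf(t,\omega_t)\cdot\mathrm{d}\omega_t-\frac12A_f)$ is the density of a probability $P^f$ with respect to $Q$, and $w^f$ is a $P^f$-Brownian motion. For every $F\ge0$ and every event $\Gamma$,
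\begin{equation}\label{equiv}
E^fF\le L^{1/4}(E_QF^2)^{1/2},\qquad Q(\Gamma)\le L^{1/4}P^f(\Gamma)^{1/2},
\end{equation}
where $E^f$ is the expectation under $P^f$. In particular, $E^fA_g\le L$ whenever $E_Qe^{6A_g}\le L$.

$(\mathrm{ii})$ If $X$ solves (\ref{sde}) and $A_b(X)<\infty$ a.s., then the law of $X$ is absolutely continuous with respect to $Q$.
\end{lem}

\begin{proof}
(i) Novikov's criterion and Girsanov's theorem give the first assertion. For real $p$ we have $\cE_f^p=\cE_{2pf}^{1/2}\,e^{(2p^2-p)A_f/2}$ and $E_Q\cE_{2pf}\le1$. By the Cauchy--Schwarz inequality, $E_Q\cE_f^p\le L^{1/2}$ for $p=2$ and $p=-1$. A second application of that inequality gives (\ref{equiv}). For the last assertion use $A_g^2\le e^{6A_g}$ and $L\ge1$.

(ii) Let $\sigma_N:=T\wedge\inf\{t:\int_0^t|b(r,X_r)|^2\dd r\ge N\}$. The process $x+W_t+\int_0^{t\wedge\sigma_N}b(r,X_r)\dd r$ has law $Q$ under an equivalent measure, and it equals $X$ on $\{A_b(X)<N\}$. Let $N\to\infty$.
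\end{proof}

We use Khasminskii's lemma \cite{Kh} in the following form. Let $h\ge0$ be Borel and $0=t_0<\dots<t_n=T$. Suppose that $E\int_t^{t_k}h(r,y+B_{r-t})\dd r\le\frac12$ for all $k$, all $t\in[t_{k-1},t_k)$ and all $y$. Then
\begin{equation}\label{khas}
E\exp\int_0^Th(r,x+B_r)\dd r\le2^n .
\end{equation}
This follows by expanding the exponential on each interval and using the Markov property.

\medskip

For the rest of this section assume that $|b|^2\in\K_{d,\alpha}$ with $\alpha\in(0,2)$, and put $\gamma:=1-\frac\alpha2>0$. Definition \ref{kato}, with $\lambda=1$ and the plus sign, gives
\begin{equation}\label{M}
M:=\sup_{t\ge0,\,y\in\Rd}E\int_0^Tr^{-\gamma}|b(t+r,y+B_r)|^2\dd r<\infty .
\end{equation}
Indeed, the definition gives this with some small $\tau$ in place of $T$. The Markov property extends it to $T$, since $r^{-\gamma}\le(r-k\tau)^{-\gamma}$ for $r>k\tau$.

By (\ref{M}), $E\int_0^\tau|b(t+r,y+B_r)|^2\dd r\le M\tau^\gamma$ for all $\tau\le T$. So (\ref{khas}) applies to $h=6|b|^2$ on a fine partition, and
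\begin{equation}\label{nov}
E_Qe^{6A_b}<\infty .
\end{equation}
By Lemma \ref{girs}, under $P^b$ the path $\omega$ solves (\ref{sde}) with Brownian motion $w^b$, and $E^bA_b<\infty$. The next result shows that every other solution has finite energy too.

\begin{prp}\label{energy}
Every solution $X$ of (\ref{sde}) satisfies $EA_b(X)<\infty$.
\end{prp}

\begin{proof}
For $\theta>0$ and functions $h$ on $S:=(0,T)\times\Rd$, define
\begin{align*}
Rh(t,y)&:=E\int_0^{T-t}e^{-\theta r}h(t+r,y+B_r)\dd r,\\
Kh(t,y)&:=E\int_0^{T-t}e^{-\theta r}\frac{|B_r|}{r}\,h(t+r,y+B_r)\dd r .
\end{align*}
The function $K1$ is bounded. By (\ref{M}) and the Cauchy--Schwarz inequality, $R|b|$ is bounded and $(K|b|)^2\le Md\int_0^\infty e^{-2\theta r}r^{\gamma-1}\dd r$. Fix $\theta$ so large that $K|b|\le\frac12$.

Let $\tau_N:=T\wedge\inf\{t:\int_0^t|b(r,X_r)|\dd r\ge N\}$ and $\mu_N(h):=E\int_0^{\tau_N}e^{-\theta t}h(t,X_t)\dd t$. Define $\mu$ in the same way with $T$ in place of $\tau_N$. For $h\in C_c^\infty(S)$, the function $u=Rh$ is smooth with bounded derivatives. It satisfies $\partial_tu+\frac12\Delta u-\theta u=-h$, $u(T,\cdot)=0$ and $|\nabla u|\le K|h|$. It\^o's formula gives
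\begin{equation}\label{ito}
\mu_N(h)=Rh(0,x)+\mu_N(b\cdot\nabla Rh)-E\big[e^{-\theta\tau_N}Rh(\tau_N,X_{\tau_N})\big].
\end{equation}
For $h\ge0$ it follows that $\mu_N(h)\le Rh(0,x)+\mu_N(|b|Kh)$. Since $\mu_N(|b|)\le N$, both sides are finite measures in $h$, so the inequality holds for all Borel $h\ge0$. The choice $h=|b|$ gives $\mu_N(|b|)\le2R|b|(0,x)$. Hence $\mu(|b|)<\infty$, and letting $N\to\infty$ in (\ref{ito}) gives
\[
\mu(h)=Rh(0,x)+\mu(b\cdot\nabla Rh),\qquad h\in C_c^\infty(S).
\]

The same holds for the measure $\mu'$ associated with the solution $\omega$ under $P^b$. So $\nu:=\mu-\mu'$ satisfies $|\nu(h)|\le|\nu|(|b|K|h|)$ for $h\in C_c^\infty(S)$, where $|\nu|$ is the total variation measure. By regularity of finite measures,
\[
|\nu|(h)\le|\nu|(|b|Kh)\qquad\text{for all Borel }h\ge0 .
\]
Taking $h=|b|$ gives $|\nu|(|b|)\le\frac12|\nu|(|b|)<\infty$. Thus $|\nu|(|b|)=0$, and the last display then gives $\nu=0$. Therefore $e^{-\theta T}EA_b(X)\le\mu(|b|^2)=\mu'(|b|^2)\le E^bA_b<\infty$.
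\end{proof}

The Kato condition will be used only through (\ref{nov}) and Proposition \ref{energy}.

\section{Fokker--Planck equations associated with pairs of SDEs}

Let $0<\e<\frac12\wedge\sqrt T$ and $s:=\e^2$. Let $a,c\in C_c^\infty(\R\times\Rd;\Rd)$, and consider on $[s,T]$ the equations
\begin{equation}\label{pair}
\mathrm{d}X_t=a(t,X_t)\dd t+\mathrm{d}W_t,\qquad \mathrm{d}Y_t=c(t,Y_t)\dd t+\mathrm{d}W_t .
\end{equation}
Here $X_s$, $Y_s$ and $(W_t-W_s)_{t\ge s}$ are independent, and $X_s$, $Y_s$ have law $N(x,\e^2\mathrm{Id})$. We assume that
\begin{equation}\label{hyp}
\begin{gathered}
E\int_s^T\big(|a(t,X_t)|^2+|c(t,X_t)|^2+|c(t,Y_t)|^2\big)\dd t\le\Lambda,\\
E\int_s^T|a-c|(t,X_t)\dd t\le\Lambda\e .
\end{gathered}
\end{equation}
In this section $C$ denotes constants which depend only on $d$, $T$ and $\Lambda$.

The pair $(X_t,Y_t)$ has a well-behaved density. For a fixed path of $W$, the map $\phi_t:(X_s,Y_s)\mapsto(X_t,Y_t)$ is a diffeomorphism of $\R^{2d}$. As the noise is additive, the derivatives of $\phi_t$ and $\phi_t^{-1}$ of each positive order have nonrandom bounds, and $|\phi_t^{-1}(z)-z|\le C'+2|W_t-W_s|$. The density is
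\[
\rho_t(z)=E\big[\rho_s(\phi_t^{-1}(z))\det\nabla\phi_t^{-1}(z)\big],\qquad z=(\xi,\eta)\in\Rd\times\Rd,
\]
with $\rho_s$ Gaussian. This formula shows that $\rho$ and its $z$-derivatives are continuous in $(t,z)$ and rapidly decreasing, uniformly in $t$, and that $|\log\rho_t(z)|\le C'(1+|z|^2)$. With the Cauchy--Schwarz inequality it also shows that $|\nabla\rho|^2/\rho$ is rapidly decreasing. These bounds depend on $a$, $c$, $x$ and $\e$. They serve only to justify the differentiations and integrations by parts below.

Let $D:=\nabla_\xi+\nabla_\eta$ be the gradient along the diagonal. By It\^o's formula,
\begin{equation}\label{fp}
\partial_t\rho=\tfrac12D\cdot D\rho-\operatorname{div}_\xi\big(a(t,\xi)\rho\big)-\operatorname{div}_\eta\big(c(t,\eta)\rho\big).
\end{equation}
Set
\[
H(t):=\int\rho_t\log\rho_t\dd z,\qquad I(t):=\int\frac{|D\rho_t|^2}{\rho_t}\dd z .
\]

\begin{lem}\label{fisher}
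We have $\int_s^TI(t)\dd t\le C\log\frac1\e$.
\end{lem}

\begin{proof}
Multiply (\ref{fp}) by $\log\rho$ and integrate by parts:
\[
H'=-\tfrac12I+\int\big(a(t,\xi)\cdot\nabla_\xi\rho+c(t,\eta)\cdot\nabla_\eta\rho\big)\dd z .
\]
Each drift depends on one space variable only, so $\int a(t,\xi)\cdot\nabla_\eta\rho\dd z=\int c(t,\eta)\cdot\nabla_\xi\rho\dd z=0$. Both gradients may therefore be replaced by $D$, and
\[
H'=-\tfrac12I+\int\big(a(t,\xi)+c(t,\eta)\big)\cdot D\rho\dd z\le-\tfrac14I+E|a(t,X_t)+c(t,Y_t)|^2 .
\]
Hence $\frac14\int_s^TI\dd t\le H(s)-H(T)+2\Lambda$. Since $\rho_s$ is Gaussian, $H(s)\le2d\log\frac1\e$. The relative entropy of $\rho_T$ with respect to the standard Gaussian centered at $(x,x)$ is nonnegative, so by (\ref{pair}) and (\ref{hyp}),
\[
-H(T)\le d\log(2\pi)+\tfrac12E\big(|X_T-x|^2+|Y_T-x|^2\big)\le C. \qedhere
\]
\end{proof}

We can now prove the two-point estimate.

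\begin{prp}\label{twopoint}
For every $t\in[s,T]$, we have $P\big(|X_t-Y_t|>\sqrt\e\big)\le C\big(\log\frac1\e\big)^{-1/2}$.
\end{prp}

\begin{proof}
Let $\Phi(v):=\log(1+|v|^2/\e^2)$, so that $|\nabla\Phi(v)|\le\min(1/\e,\,2/|v|)$. The noise cancels in $X-Y$. Hence
\begin{equation}\label{dphi}
\frac{\mathrm{d}}{\mathrm{d}t}E\Phi(X_t-Y_t)\le\frac1\e E|a-c|(t,X_t)+J(t),
\end{equation}
where $J(t):=E\big[\nabla\Phi(X_t-Y_t)\cdot(c(t,X_t)-c(t,Y_t))\big]$.

Fix $t$ and put $g(\eta,v):=\rho_t(\eta+v,\eta)^{1/2}$ and $\tilde g(\eta,v):=g(\eta-v,v)$. Then $g^2$ is the density of $(Y_t,X_t-Y_t)$ and $\tilde g^2$ is the density of $(X_t,X_t-Y_t)$. Therefore
\[
J(t)=\iint\nabla\Phi(v)\cdot c(t,\eta)\,(\tilde g+g)(\tilde g-g)\dd\eta\dd v .
\]
For each $v$ we have $\|\tilde g(\cdot,v)-g(\cdot,v)\|_{L^2}\le|v|\,\|\nabla_\eta g(\cdot,v)\|_{L^2}$. Moreover, $\iint|\nabla_\eta g|^2\dd\eta\dd v=\frac14I(t)$. The factor $|v|$ cancels against $|\nabla\Phi(v)|\le2/|v|$, and the Cauchy--Schwarz inequality gives
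\[
|J(t)|\le I(t)^{1/2}\Big(\big(E|c(t,X_t)|^2\big)^{1/2}+\big(E|c(t,Y_t)|^2\big)^{1/2}\Big).
\]
By Jensen's inequality, $E\Phi(X_s-Y_s)\le\log(1+2d)$. Integrating (\ref{dphi}) and using (\ref{hyp}) and Lemma \ref{fisher}, we get
\[
E\Phi(X_t-Y_t)\le\log(1+2d)+\Lambda+\Big(2\Lambda\int_s^TI(r)\dd r\Big)^{1/2}\le C\Big(\log\frac1\e\Big)^{1/2}.
\]
Since $\Phi(v)\ge\log\frac1\e$ for $|v|>\sqrt\e$, Markov's inequality finishes the proof.
\end{proof}

\section{Existence and uniqueness of strong solutions}

We adjoin to each probability space an independent standard Gaussian vector $G$ in $\Rd$, and keep the notation $P$, $Q$, $P^f$ for the product measures. The inequalities (\ref{equiv}) remain valid. The next result recovers the path $\omega$ from $w^b$.

\begin{prp}\label{recover}
Let $b$ be a Borel vector field satisfying (\ref{nov}), and let $t\in(0,T]$. There are Borel maps $\Psi^\e_t:\Rd\times C([0,T];\Rd)\to\Rd$, which depend on the path only through its restriction to $[0,t]$, such that
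\[
\Psi_t^\e(G,w^b)\to\omega_t\quad\text{in $Q$-probability as }\e\to0 .
\]
\end{prp}

\begin{proof}
Let $L:=1+E_Qe^{6A_b}$. Fix $\e<\frac12\wedge\sqrt t$, and put $s:=\e^2$ and $b_s:=b\one_{(s,T)}$. There are $a_n\in C_c^\infty((s,T)\times\Rd;\Rd)$ with
\[
E_Qe^{6A_{a_n}}\le L,\qquad E_QA_{a_n-b_s}\le\e^2,\qquad E_QA_{a_n-b_s}\to0 .
\]
To find them, first set $b_s$ equal to zero where it is large and outside a large compact subset of $(s,T)\times\Rd$. This does not increase $A_{b_s}$, and the error tends to zero by dominated convergence. Then mollify. The mollifications converge boundedly and almost everywhere, and $\omega_r$ has a density for $r>0$, so both expectations converge.

Put $c:=a_1$. For $\zeta\in\Rd$ and a continuous path $w$, let $\Psi^\e(\zeta,w)$ be the solution $y$ of
\[
y_r=x+\e\zeta+\int_s^rc(q,y_q)\dd q+w_r-w_s,\qquad r\in[s,T].
\]

Let $a=a_n$. Under $P^a$, the processes $X:=\omega$ and $Y:=\Psi^\e(G,w^a)$ solve (\ref{pair}) with Brownian motion $w^a$. Since $a$ vanishes before time $s$, we have $X_s=x+w^a_s$, while $Y_s=x+\e G$. So the initial values are as required in Section 4. For the same reason, $Y$ has on $[s,T]$ the law of $\omega$ under $P^c$. By Lemma \ref{girs}(i), the two expectations in (\ref{hyp}) are bounded respectively by
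\[
E^aA_a+E^aA_c+E^cA_c\le3L\qquad\text{and}\qquad L^{1/4}(T\,E_QA_{a-c})^{1/2}\le2L\sqrt T\,\e .
\]
Proposition \ref{twopoint} and the second inequality in (\ref{equiv}) now give
\begin{equation}\label{Qbound}
Q\big(|\omega_t-\Psi^\e_t(G,w^{a_n})|>\sqrt\e\big)\le C\Big(\log\frac1\e\Big)^{-1/4},
\end{equation}
where $C$ depends only on $d$, $T$ and $L$.

Keep $\e$ and $c$ fixed and let $n\to\infty$. By Gronwall's lemma,
\[
|\Psi^\e_t(G,w^{a_n})-\Psi^\e_t(G,w^b)|\le e^{T\|\nabla c\|_\infty}\int_s^T|a_n-b|(r,\omega_r)\dd r\to0
\]
in $Q$-probability. Hence (\ref{Qbound}) also holds with $w^b$ in place of $w^{a_n}$. Let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be any solution on $[0,T]$, with Brownian motion $W=w^b(X)$. By Proposition \ref{energy} and Lemma \ref{girs}(ii), the law of $(X,G)$ is absolutely continuous with respect to $Q$. So (\ref{nov}) and Proposition \ref{recover} give, for every $t\in(0,T]$,
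\begin{equation}\label{limit}
X_t=\lim_{\e\to0}\Psi^\e_t(G,W)\quad\text{in probability.}
\end{equation}
The right side does not involve $X$. Two solutions with the same Brownian motion therefore agree a.s. at each time, and by continuity they are indistinguishable.

By (\ref{limit}), $X_t$ is a.s. equal to a Borel function of $G$ and $(W_r)_{r\le t}$. As $G$ is independent of $(X,W)$, Fubini's theorem allows us to freeze the value of $G$ in this function. Thus every solution is strong. In particular, the solution $\omega$ under $P^b$ has the form $F(w^b)$ for a Borel map $F$ which is adapted to the augmented canonical filtration. Then $F(W)$ is a strong solution on $[0,T]$ for any given Brownian motion $W$. By uniqueness, the solutions for $T=1,2,\dots$ extend one another, and they define a strong solution on $[0,\infty)$.
\end{proof}

\section{An extension to solutions of finite energy}

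We reduce Theorem \ref{ext} to Proposition \ref{recover} by cutting off the drift. The cutoff is modeled on the approximation of smooth measures by Kato class measures in \cite{AM}.

\begin{proof}[Proof of Theorem \ref{ext}]
Let $\Gamma:=\{A_b<\infty\}$, $\delta\in(0,1)$ and $\lambda:=12/\delta$. Divide $[0,T]$ into $n$ equal intervals, and let $t^+$ be the first division point strictly after $t$. Put
\[
v(t,y):=E\exp\Big(-\lambda\int_t^{t^+}|b(r,y+B_{r-t})|^2\dd r\Big),\qquad b^\delta:=b\one_{\{v\ge\delta\}} .
\]
Every finite Borel function $k\ge0$ satisfies $\int_t^{t^+}k(r)\exp(-\int_r^{t^+}k)\dd r\le1$. Apply this to $k=\lambda|b|^2$ along the Brownian path and use the Markov property:
\[
E\int_t^{t^+}6|b^\delta|^2(r,y+B_{r-t})\dd r\le\frac6\delta\,E\int_t^{t^+}(|b|^2v)(r,y+B_{r-t})\dd r\le\frac{6}{\lambda\delta}=\frac12 .
\]
By (\ref{khas}), $b^\delta$ satisfies (\ref{nov}), whatever the value of $n$.

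Let $m_n$ be the largest of the integrals of $|b(r,\omega_r)|^2$ over the $n$ intervals, so that $m_n\to0$ on $\Gamma$. Let $Z$ and $Z^n$ be the continuous $Q$-martingales, in the augmented filtration of $\omega$, with terminal values $\one_\Gamma$ and $\one_\Gamma e^{-\lambda m_n}$. By optional stopping, $Q(\Gamma\cap\{\inf Z\le2\delta\})\le2\delta$. By Doob's inequality we can fix $n$ with $Q(\sup|Z-Z^n|>\delta)\le\delta$. The Markov property and Fubini's theorem show that, almost surely, $v(t,\omega_t)\ge Z^n_t$ for almost every $t$. Consequently
\[
Q\big(\Gamma\cap\{w^{b^\delta}\ne w^b\}\big)\le3\delta .
\]

Fix $t\in(0,T]$. Proposition \ref{recover}, applied to $b^\delta$ with $\e$ small enough, gives a Borel map $\Theta^\delta_t$, depending on the path only up to time $t$, such that
\[
Q\big(\Gamma\cap\{|\Theta^\delta_t(G,w^b)-\omega_t|>\delta\}\big)\le4\delta .
\]
If $X$ is a solution with $A_b(X)<\infty$ a.s., its law is carried by $\Gamma$ and, by Lemma \ref{girs}(ii), is absolutely continuous with respect to $Q$. Hence $\Theta^\delta_t(G,W)\to X_t$ in probability as $\delta\to0$. This replaces (\ref{limit}), and the proof ends as in Section 5.
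\end{proof}

\end{document}
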